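\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{Limitations of the partition rank method\\ for sunflowers and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karingula and Lovett proved that, for $k\ge4$, a tensor whose support is the
$k$-sunflower relation or the $k$-term progression relation has maximal slice
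rank. They asked whether its partition rank can be exponentially smaller. We
show that, over every field, every sunflower tensor on $\{0,1\}^n$ has
partition rank $\Omega_k(2^n)$, and every progression tensor on an abelian
group $G$ of order coprime to $6$ has partition rank $|G|^{1-o(1)}$. For
progressions, only the diagonal entries need to be nonzero. Under this weaker
hypothesis we also prove that the slice rank is exactly $|G|$, extending a
theorem of Tao and Sawin from $k\ge8$ to the optimal range $k\ge4$.
\end{abstract}

\section{Introduction}

Let $X$ be a finite set and $K$ a field. A \emph{partition term} is a function
$f((x_i)_{i\in S})\,g((x_i)_{i\notin S})$ on $X^k$, where
$\varnothing\ne S\subsetneq[k]$. It is a \emph{slice} if one of the two sides
is a single variable. The \emph{partition rank} $\pr(T)$ and the \emph{slice
rank} $\sr(T)$ of $T:X^k\to K$ are the least numbers of partition terms and of
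slices, respectively, with sum $T$. Thus $\pr(T)\le\sr(T)\le|X|$. Both ranks
bound the size of any set on which $T$ is diagonal with nonzero diagonal
entries \cite{Nas}. For $k\ge4$ a tensor of maximal slice rank can have
partition rank one, so a barrier for slice rank leaves the partition rank
method open.

Put $\cS_k=\{0^k,e_1,\dots,e_k,1^k\}\subseteq\{0,1\}^k$. The \emph{sunflower
relation} consists of the $k$-tuples of vectors in $\{0,1\}^n$ whose pattern
in every coordinate lies in $\cS_k$. The \emph{progression relation} of an
abelian group $G$ consists of the tuples $(a,a+h,\dots,a+(k-1)h)$ with
$a,h\in G$. A tensor \emph{faithfully realizes} a relation if its support is
exactly that relation.

\paragraph{Previous results.}
For $k=3$, the sunflower relation and the progression relation of
$\mathbb F_p^n$ ($p$ odd) have faithful realizations whose slice rank is
exponentially smaller than $|X|$ \cite{NS,EG}. For $k\ge4$, the best lower
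bounds we know of are the following.
\begin{itemize}
\item Karingula and Lovett \cite{KL} proved that faithful realizations have
slice rank $2^n$ and $|G|$, respectively.
\item Tao and Sawin \cite[Proposition~11]{TS} proved $\sr(T)=|G|$ for $k\ge8$,
assuming only that $T$ vanishes off the progression relation and is nonzero on
constant progressions.
\item For partition rank, \cite{KL} announces the bound $1.96^n$ for
$4$-sunflowers, with the proof omitted. It poses the problem of determining
the asymptotic minimum partition rank for both relations, and asks in
particular whether the minimum for $4$-sunflowers is $2^{n-o(n)}$.
\end{itemize}
Buci\'c, He and Lee \cite{BHL} have since proved the Erd\H os--Szemer\'edi
sunflower conjecture. Their tensor realizes a different relation, that of
vector sunflowers, so their work does not decide this problem.

\paragraph{New results.}

\begin{theorem}\label{thm:sun}
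For every $k\ge4$ there are constants $\theta\in(0,1]$ and $C,c_k>0$ with the
following property. Let $K$ be any field. Let $T:(\{0,1\}^n)^k\to K$ vanish
off the sunflower relation and be nonzero on every tuple whose coordinate
patterns all lie in $\cS_k\setminus\{0^k\}$. If $T$ is a sum of $r$ slices and
$q$ other partition terms, then
\[
 r^\theta+Cq^\theta\ge2^{\theta n}.
\]
In particular, $\pr(T)\ge c_k2^n$.
\end{theorem}

The case $q=0$ recovers the main theorem of \cite{KL}. The general case
determines the minimum partition rank up to a constant factor.

\begin{theorem}\label{thm:ap}
Let $G$ be an abelian group of order $N$, let $K$ be any field, and let
$k\ge4$. Let $T:G^k\to K$ vanish off the progression relation, with
$T(x,\dots,x)\ne0$ for all $x\in G$.
\begin{enumerate}
\item[(a)] $\sr(T)=N$.
\item[(b)] If $N>1$ is coprime to $6$, then
$\pr(T)\ge N\exp\bigl(-C_0\sqrt{\log N\log\log N}\bigr)$, where $C_0$ is an
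absolute constant.
\end{enumerate}
\end{theorem}

Both theorems fail for $k=3$. The coprimality hypothesis in (b) is also
needed. For $k=4$, the indicator of the progression relation of
$\mathbb F_2^n$ is $\mathbf 1_{x_1=x_3}\mathbf 1_{x_2=x_4}$, of partition rank
one. That of $\mathbb F_3^n$ is
$\mathbf 1_{x_1=x_4}\mathbf 1_{x_1+x_2+x_3=0}$, of partition rank
$O(2.756^n)$ over $\mathbb F_3$ by the cap set decomposition \cite{EG,B+}.

Suppose instead that the support is required to agree with the relation only
on pairwise distinct inputs. As in \cite{KL}, fixing the prefix $e_i$ (for
sunflowers) or $i-1$ (for progressions in $\mathbb F_p^n$, $p\ge k$) in the
$i$th input gives a faithful realization. So the partition rank is still at
least $c_k2^{n-k}$ or $p^{n-o(n)}$, respectively. Our constants $c_k$ are
very small, and we do not determine the exact minimum partition rank.

\paragraph{Method and credit.}
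For Theorem~\ref{thm:sun} we pass to first-coordinate blocks, as in \cite{KL}.
We extract a block at random, so that the number of slices halves on average
while the numbers of other terms decrease strictly faster, as measured by a
small moment. This gain absorbs the errors in an approximate elimination
theorem for multilinear ideals (Proposition~\ref{prop:elim}), which is the
main new tool. Its proof uses multilinear components of Taylor expansions, an
idea from work on partition rank versus analytic rank \cite{CM,MZ,CY}, and a
regularization in the spirit of \cite{GT}. Theorem~\ref{thm:ap} is proved
independently, by showing that partition rank and slice rank differ by a
factor $N^{o(1)}$ for four-tensors supported on progressions in a suitable
large subset of $G$.

Decompositions remain valid over extension fields, so from now on $K$ is
algebraically closed.

\section{Elimination in multilinear ideals}

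Let $V=(V_1,\dots,V_d)$ be a tuple of finite-dimensional spaces. A \emph{form
of type} $S$, where $\varnothing\ne S\subseteq[d]$, is a multilinear form in
the arguments $v_i\in V_i$, $i\in S$. Its degree is $|S|$. For a polynomial or
formal power series $g$ on $\bigoplus V_i$, let $[g]_S$ be its component of
type $S$, and let $[g]_\varnothing$ be its constant term. Then
\begin{equation}\label{eq:prod}
 [gh]_S=\sum_{S'\subseteq S}[g]_{S'}[h]_{S\setminus S'}.
\end{equation}

An \emph{ideal on $V$} means an ideal of the polynomial ring generated by
forms. For such an ideal $I$, let $I_S$ be its space of forms of type $S$. Let
$I_S^-\subseteq I_S$ consist of those lying in the ideal generated by the
$I_{S'}$ with $S'\subsetneq S$, and put
\[
 q_S(I)=\dim I_S/I_S^-.
\]
A minimal list of forms generating $I$ has exactly $q_S(I)$ members of type
$S$, and every generating list of forms has at least that many.

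A \emph{subquotient} $\mu$ is a choice of subspaces
$D_i^\mu\subseteq U_i^\mu\subseteq V_i$ for $i\in[d]$. Write $I|_\mu$ for the
restriction of $I$ to $U^\mu$. A form on $U^\mu$ \emph{descends} if it is the
pullback of a form on $U^\mu/D^\mu$, and we then identify the two. Write
$\mu\succ_S\nu$ if
\[
 U_i^\nu\subseteq U_i^\mu\ \text{ for all }i\in S,
 \qquad\text{and}\qquad
 U_l^\nu\subseteq D_l^\mu\ \text{ for some }l\in S.
\]
An \emph{$S$-chain} in an indexed family of subquotients is a sequence
$\mu_1\succ_S\dots\succ_S\mu_t$ with distinct indices. We allow $t=1$.

\begin{proposition}\label{prop:elim}
Given $d,M\ge1$ and $0<\epsilon\le1$, there are weights
$0<w_1\le\dots\le w_d=1$ with the following property, where
$\|I\|=\sum_Sw_{|S|}q_S(I)$. For every ideal $I$ on any $V$, and every family
of $M$ subquotients $\mu$, there are ideals $I^\mu$ on $U^\mu/D^\mu$ such that:
\begin{enumerate}
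\item[(i)] $I^\mu$ contains every form in $I|_\mu$ that descends;
\item[(ii)] for every type $S$ and every $S$-chain $\mathcal C$,
\[
 \sum_{\mu\in\mathcal C}w_{|S|}\,q_S(I^\mu)\le w_{|S|}\,q_S(I)+\epsilon\|I\|.
\]
\end{enumerate}
\end{proposition}

We first treat one subquotient $D\subseteq U$. Let $F_S$ be the space of
descending forms of type $S$. Given a common zero $z$ of a list $\cG$ of forms,
write $g^z(v)=g(z+v)$. Let $\partial\cG$ be the list of all $[g^z]_S$, where
$g\in\cG$ and $S$ is a nonempty proper subset of the type of $g$. The only
other possibly nonzero component of $g^z$ is $g$ itself. A subscript $S$ on a
list selects its members of type $S$.

\begin{lemma}\label{lem:local}
Let $\cG=\cF\sqcup\cH$ be a finite list of forms on $U$, where the members of
$\cF$ descend. There are a common zero $z$ of $\cG$ and a partition
$\cH=\cP\sqcup\cE$ such that:
\begin{enumerate}
\item[(a)] all descending forms in the ideal $(\cG)$ lie in an ideal on $U/D$
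generated by $\cF$, $\partial\cF$, and at most $|\cE|$ further forms of each
type;
\item[(b)] $\cE_S\subseteq\operatorname{span}\cP_S+F_S+(\cG,\partial\cG)_S^-$
for every $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $z$.} The scheme defined by $\cG$ has a nonempty smooth open
subscheme. To see this, add the directions one at a time. Suppose that
$\Omega$ is such an open subscheme for the forms involving only directions
$1,\dots,j-1$. The forms whose last direction is $j$ are linear equations on
$U_j$ with coefficients regular on $\Omega$. Since $\Omega$ is reduced, they
define a vector bundle over the open set where their rank is maximal. This
bundle is the required open subscheme for the first $j$ directions.

On each $U_i$, choose coordinates on $U_i/D_i$, called $x$-variables, and
complete them by $y$-variables. Among the smooth points, choose $z$ to maximize
the rank $\rho$ of the matrix with rows $\nabla_yg(z)$, $g\in\cG$. Select a row
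basis $\cP$ greedily, in order of nondecreasing degree. The rows of $\cF$ are
zero, so $\cP\subseteq\cH$. Put $\cE=\cH\setminus\cP$.

Split $y=(y',y'')$ so that the square matrix
$(\nabla_{y'}p(z))_{p\in\cP}$ is invertible. In $K[[x,y]]$, let $\mathfrak m$
be the maximal ideal and let $\mathfrak a=(g^z:g\in\cG)\subseteq\mathfrak m$.
The formal implicit function theorem gives a tuple of series $\varphi(x,y'')$
without constant terms such that $(p^z:p\in\cP)=(y'-\varphi)$. Put
$\tilde g(x,y'')=g^z(x,\varphi,y'')$. Then $\tilde g=0$ for $g\in\cP$, and
$\tilde g=g^z$ for $g\in\cF$.

\emph{Proof of (a).} Let $f=\sum_gh_gg$ be a descending form of type $S$.
Translate by $z$, then substitute $y'=\varphi(x,0)$ and $y''=0$. The
substitution does not change $f^z$. Hence $f^z$ lies in the ideal of $K[[x]]$
generated by the $g^z$ with $g\in\cF$ and the $\tilde g(x,0)$ with $g\in\cE$.
These series have no constant terms, and $[f^z]_S=f$. So \eqref{eq:prod} gives
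(a), the further forms being the components $[\tilde g(x,0)]_{S'}$ for
$g\in\cE$.

\emph{Proof of (b).} The $\tilde g$ generate the ideal
$\mathfrak b=\mathfrak a\cap K[[x,y'']]$. The minors of order $\rho+1$ of
$(\nabla_yg)_{g\in\cG}$ vanish on the smooth locus, which is reduced, so their
translates lie in $\mathfrak a$. Write $\partial_j=\partial/\partial y_j''$. By
the chain rule and the Schur complement formula, $\partial_j\tilde g$ is zero
or is such a minor divided by a unit, evaluated at $y'=\varphi$. This
evaluation changes a series by an element of $\mathfrak a$. Thus
$\partial_j\tilde g\in\mathfrak b$, and so
$\partial_j\mathfrak b\subseteq\mathfrak b$.

Fix $g\in\cE_S$ and put
\[
 g^\circ=\prod_j(1-y_j''\partial_j)\,\tilde g.
\]
Since each $\partial_j$ preserves $\mathfrak b$, we have
$g^\circ-\tilde g\in\mathfrak{ma}$. The operator $1-y_j''\partial_j$ multiplies
a monomial by one minus its exponent of $y_j''$. Hence, in every
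characteristic, the multilinear components of $g^\circ$ involve only
$x$-variables. As $g^z-\tilde g\in(p^z:p\in\cP)$, there are scalars $c_p$ with
\begin{equation}\label{eq:normal}
 g^z\equiv g^\circ+\sum_{p\in\cP}c_p\,p^z\pmod{\mathfrak{ma}}.
\end{equation}
Comparing linear terms gives $\nabla_yg(z)=\sum_pc_p\nabla_yp(z)$. By the
greedy choice, $c_p=0$ when $\deg p>|S|$. For the remaining $p$, the component
$[p^z]_S$ is $p$ if $p$ has type $S$, and is zero otherwise. By
\eqref{eq:prod}, the $S$-component of any element of $\mathfrak{ma}$ lies in
$(\cG,\partial\cG)_S^-$. Taking $S$-components in \eqref{eq:normal} proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
Put
\[
 \eta=\frac{\epsilon}{2M},\qquad \delta=\frac{\eta^2}{2^{2d+3}},\qquad
 w_d=1,\qquad w_{s-1}=\delta w_s^2.
\]
The weight of a list of forms is $w(\cG)=\sum_{g\in\cG}w_{\deg g}$. For an
ideal $J$ on $V$, define
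\[
 m_S^\mu(J)=\dim\frac{(J|_\mu)_S+F_S^\mu}{(J|_\mu)_S^-+F_S^\mu},
 \qquad f_S^\mu(J)=q_S(J|_\mu)-m_S^\mu(J),
\]
where $F^\mu_S$ is the space of descending forms of type $S$ for $\mu$. Thus
$f_S^\mu(J)$ is the dimension of the image of $(J|_\mu)_S\cap F_S^\mu$ in
$(J|_\mu)_S/(J|_\mu)_S^-$. Adding a generator of type $S$ to $J$ raises
$m_S^\mu$ by at most one, and does not raise $m_{S'}^\mu$ for $S'\ne S$.

If $\mu\succ_S\nu$, restriction in the directions of $S$ kills $F_S^\mu$. It
maps $(J|_\mu)_S$ onto $(J|_\nu)_S$ and $(J|_\mu)_S^-$ onto $(J|_\nu)_S^-$.
Therefore $q_S(J|_\nu)\le m_S^\mu(J)$. Telescoping gives, for every $S$-chain,
\begin{equation}\label{eq:chain}
 \sum_{\mu\in\mathcal C}f_S^\mu(J)\le q_S(J).
\end{equation}

\emph{Regularization.} Choose a finite list $\cN$ of forms on $V$ minimizing
\[
 \Phi(\cN)=w(\cN)+\eta\sum_{\mu,S}w_{|S|}\,m_S^\mu\bigl(I+(\cN)\bigr).
\]
The minimum exists because $\Phi$ takes finitely many values in each bounded
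interval. Put $J=I+(\cN)$. Comparison with the empty list gives
$w(\cN)\le\eta M\|I\|$, so $\|J\|\le2\|I\|$.

Fix $\mu$. Choose a minimal generating list $\cG=\cF\sqcup\cH$ of $J|_\mu$ such
that $\cF$ descends, $|\cF_S|=f_S^\mu(J)$ and $|\cH_S|=m_S^\mu(J)$. Then
$w(\cG)\le2\|I\|$. Apply Lemma~\ref{lem:local}.

\emph{The list $\cE$ is short.} Fix $S$. Let $\cN'$ consist of the members of
$\partial\cG$ whose type is a proper subset of $S$, extended arbitrarily to
forms on $V$. A member arising from $g$ has degree less than
$\min(|S|,\deg g)$, and so has weight at most $\delta w_{|S|}w_{\deg g}$. Hence
\[
 w(\cN')\le2^{d+1}\delta w_{|S|}\|I\|.
\]
By Lemma~\ref{lem:local}(b), adjoining $\cN'$ to $\cN$ lowers $m_S^\mu$ by at
least $|\cE_S|$. It raises the other terms of $\Phi$ by at most
$(1+\eta M)w(\cN')\le2w(\cN')$ in total. Minimality therefore gives
$\eta w_{|S|}|\cE_S|\le2w(\cN')$. Cancel $w_{|S|}$ and sum over $S$ to get
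\[
 |\cE|\le2^{2d+2}\delta\|I\|/\eta=\eta\|I\|/2.
\]

Let $I^\mu$ be the ideal in Lemma~\ref{lem:local}(a), so that (i) holds. Since
$w(\partial\cF)\le2^{d+1}\delta\|I\|\le\eta\|I\|/2$, we have
\[
 w_{|S|}\,q_S(I^\mu)\le w_{|S|}f_S^\mu(J)+\eta\|I\|.
\]
Sum this over a chain, which has at most $M$ members. Then \eqref{eq:chain}
and $w_{|S|}q_S(J)\le w_{|S|}q_S(I)+\eta M\|I\|$ give (ii).
\end{proof}

\section{Sunflowers}

\subsection{A random partial pattern}

Put $d=k-1\ge3$. A \emph{move} is one of the following words
$\mu\in\{0,1,*\}^k$, where $i,j\in[d]$ are distinct. In each case there is
exactly one way to fill in the stars and obtain a pattern
$\omega(\mu)\in\cS_k$. We choose a move at random with the listed
probabilities.
\[
\begin{array}{c|l|c|c}
\text{move}&\text{word}&\omega&\text{probability}\\ \hline
H_i&1\text{ at }i,k;\ *\text{ elsewhere}&1^k&(d-1)/(2d^2)\\
O_i&0\text{ at }i;\ 1\text{ at }k;\ *\text{ elsewhere}&e_k&1/(2d^2)\\
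E_{ij}&1\text{ at }i;\ *\text{ at }j,k;\ 0\text{ elsewhere}&e_i&1/(2d(d-1))
\end{array}
\]
For every $l\in[k]$ and $a\in\{0,1\}$,
\begin{equation}\label{eq:balance}
 \mathbb P(\mu_l=a)=\mathbb P\bigl(\mu_l=*,\ \omega(\mu)_l=1-a\bigr).
\end{equation}
Indeed, for $l\le d$ both sides equal $(d-1)^2/(2d^2)$ if $a=0$, and
$(2d-1)/(2d^2)$ if $a=1$. For $l=k$ both sides equal $a/2$.

For moves, write $\mu\succ_S\nu$ if $\mu_l\in\{*,\nu_l\}$ for all $l\in S$, and
some $l\in S$ has $\mu_l=*$ and $\nu_l=1-\omega(\mu)_l$. Define $S$-chains as
before.

\begin{lemma}\label{lem:moment}
There are $\theta\in(0,1]$ and $\lambda<2^{-\theta}$, depending only on $k$,
with the following property. Let $S\subseteq[d]$ with $2\le|S|\le d-1$. If
numbers $f_\mu\ge0$ have sum at most $\xi$ along every $S$-chain of moves, then
$\E f_\mu^\theta\le\lambda\xi^\theta$.
\end{lemma}

\begin{proof}
We may assume $\xi=1$, so the admissible $f$ form a compact set. The power
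means $(\E f_\mu^\theta)^{1/\theta}$ are continuous in $f$, and as
$\theta\downarrow0$ they decrease to the geometric mean
$\Gamma(f)=\prod_\mu f_\mu^{\mathbb P(\mu)}$. By compactness it suffices to
prove $\Gamma(f)<1/2$ for every admissible $f$.

Put $s=|S|$, $t=d-s$ and $u=dst/(d-1)$. Let $i,i',i''$ denote distinct
elements of $S$, and $j,j'$ distinct elements of $[d]\setminus S$. The moves
fall into eight classes:
\[
\begin{array}{c|cccccccc}
\text{class}&H_j&H_i&O_j&O_i&E_{ji}&E_{ij}&E_{jj'}&E_{ii'}\\ \hline
\text{average of }f&a&b&c&o&x&y&g&h\\
2d^2\cdot\text{probability}&(d-1)t&(d-1)s&t&s&u&u&dt-u&ds-u
\end{array}
\]
If $t=1$, the class $E_{jj'}$ is empty; we then put $g=0$ and read $0^0=1$.
The following are $S$-chains:
\[
 H_j\succ E_{ji}\succ E_{ij},\qquad H_j\succ O_{i'}\succ E_{ij},\qquad
 O_j\succ H_i\succ E_{ij},\qquad H_j\succ E_{jj'}.
\]
Averaging over the indices gives
\[
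 a+x+y\le1,\qquad a+o+y\le1,\qquad c+b+y\le1,\qquad a+g\le1.
\]

Suppose $s\ge3$. Then also $H_i\succ E_{ii'}$ and $O_{i''}\succ E_{ii'}$, so
$\max(b,o)+\max(y,h)\le1$. We have
\begin{align*}
 2d^2\,\E f_\mu={}&(dt-u)(a+g)+(u-t)(a+x)+t(x+y)+t(c+b)\\
 &+\bigl[((d-1)s-t)\,b+s\,o\bigr]+\bigl[(u-t)\,y+(ds-u)\,h\bigr].
\end{align*}
All coefficients are nonnegative, and those in each square bracket sum to
$ds-t$. So the right side is at most $(dt+t)+(ds-t)=d^2$. Thus
$\Gamma(f)\le\E f_\mu\le1/2$. If $\Gamma(f)=1/2$, then every $f_\mu$ equals
$1/2$, which contradicts $a+x+y\le1$.

Suppose $s=2$. Then $t=d-2$ and $d\le u\le2t+2$. Put $m=\max(x,o)$. Apply the
AM--GM inequality within each class, and use $m,h\le1$, to obtain
\[
 \Gamma(f)^{2d^2}\le(ag)^{dt-u}\,(am^2y)^{u-t}\,(cb^2y)^t\,b^2.
\]
Here $ag\le2^{-2}$, while $am^2y$ and $cb^2y$ are at most $2^{-6}$. The right
side is therefore at most $2^{-2dt-4u}b^2\le2^{-2d^2}b^2$. This proves the
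claim if $b<1$. If $b=1$, then $y=0$ and $\Gamma(f)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sun}}

Take $\theta,\lambda$ from Lemma~\ref{lem:moment}. Choose $0<\epsilon\le1$ with
$\lambda':=\lambda(1+2^d\epsilon^\theta)<2^{-\theta}$. Take the weights of
Proposition~\ref{prop:elim}, with $M$ the number of moves, and put
\[
 L=\frac{(k/w_1)^\theta}{2^{-\theta}-\lambda'}.
\]
All these constants depend only on $k$.

\emph{Certificates.} Let $X=\{0,1\}^n$, and view $T$ as a $k$-linear form on
$K^X$. A \emph{certificate} for $T$ consists of subspaces
$W_1,\dots,W_k\subseteq K^X$ and an ideal $I$ on $(W_1,\dots,W_d)$ that contains
the restriction of $T(\cdot,\dots,\cdot,v)$ for every $v\in W_k$. Put
$R=\sum_i\codim W_i$. Call the $k$ types of size $1$ or $d$ \emph{extreme}. A
certificate is \emph{clean} if $q_S(I)=0$ for every extreme $S$.

Every certificate can be cleaned. Restrict $W_1,\dots,W_d$ to the kernels of
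the linear generators. Then restrict $W_k$ to the kernel of the induced map
$W_k\to I_{[d]}/I_{[d]}^-$, and discard the generators of type $[d]$. This
raises $R$ by at most the sum of $q_S(I)$ over the extreme types, and raises no
$q_S(I)$.

For a clean certificate define
\[
 Q=\sum_S\bigl(w_{|S|}q_S(I)\bigr)^\theta,\qquad \Psi=R^\theta+LQ.
\]
Note that $\|I\|^\theta\le Q$. We claim that
\begin{equation}\label{eq:claim}
 \Psi\ge2^{\theta n}.
\end{equation}
This implies the theorem. Indeed, given a decomposition of $T$, let $W_i=K^X$,
and generate $I$ by taking from each term the factor that does not involve
input $k$. Only the slices give generators of extreme type. After cleaning,
$R\le r$ and $Q\le2^dq^\theta$. So we may take $C=2^dL$ and
$c_k=(1+C)^{-1/\theta}$.

We prove \eqref{eq:claim} by induction on $n$. If $n=0$, then $T$ is a nonzero
scalar, so $R\ge1$ or $I\ne0$. Since $Lw_1^\theta\ge1$, we get $\Psi\ge1$.

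\emph{Passing to a block.} Let $n\ge1$, and split $X=X_0\sqcup X_1$ by the first
coordinate. Let $\pi_a:K^X\to K^{X_a}$ be the projection, and put
$W_i^a=W_i\cap K^{X_a}$. The tensor $T$ splits into blocks $T_\omega$, for
$\omega\in\{0,1\}^k$. Those with $\omega\notin\cS_k$ vanish. Those with
$\omega\in\cS_k\setminus\{0^k\}$ satisfy the hypotheses of the theorem for
$n-1$.

For a move $\mu$ with $\omega=\omega(\mu)$, and for $i\in[k]$, put
\[
 (U_i^\mu,D_i^\mu)=
 \begin{cases}
 (W_i^{\mu_i},\,0)&\text{if }\mu_i\ne*,\\
 (W_i,\,W_i^{1-\omega_i})&\text{if }\mu_i=*.
 \end{cases}
\]
The projection $\pi_{\omega_i}$ identifies $U_i^\mu/D_i^\mu$ with a subspace
$\overline W_i^\mu\subseteq K^{X_{\omega_i}}$. Since $\omega$ is the only
completion of $\mu$ in $\cS_k$,
\begin{equation}\label{eq:descend}
 T(v_1,\dots,v_k)=T_\omega(\pi_{\omega_1}v_1,\dots,\pi_{\omega_k}v_k)
 \qquad\text{for all }v_i\in U_i^\mu.
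\end{equation}
Apply Proposition~\ref{prop:elim} to $I$ and these subquotients in the first
$d$ directions. By \eqref{eq:descend}, the form $T(\cdot,\dots,\cdot,v)$
descends for every $v\in U_k^\mu$. So, by (i), $(\overline W^\mu,I^\mu)$ is a
certificate for $T_\omega$. Clean it, and call the resulting parameters
$R_\mu,Q_\mu,\Psi_\mu$.

\emph{The generators.} Every $S$-chain of moves is an $S$-chain of
subquotients. Hence (ii) and Lemma~\ref{lem:moment} give
\begin{equation}\label{eq:Q}
 \E Q_\mu\le\lambda\sum_{2\le|S|\le d-1}
 \bigl(w_{|S|}q_S(I)+\epsilon\|I\|\bigr)^\theta\le\lambda'Q.
\end{equation}

\emph{The subspaces.} The kernel of $\pi_{1-a}$ on $W_i$ is $W_i^a$, so
\[
 \codim_{K^{X_a}}W_i^a+\codim_{K^{X_{1-a}}}\pi_{1-a}W_i=\codim_{K^X}W_i.
\]
Together with \eqref{eq:balance}, this gives
$\E\codim\overline W_i^\mu=\frac12\codim W_i$. For extreme $S$, (ii) applied to
a chain of length one gives $q_S(I^\mu)\le\|I\|/w_1$. Thus
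$\E R_\mu\le R/2+k\|I\|/w_1$, and concavity gives
\begin{equation}\label{eq:R}
 \E R_\mu^\theta\le2^{-\theta}R^\theta+(k/w_1)^\theta Q.
\end{equation}

By \eqref{eq:Q}, \eqref{eq:R} and the choice of $L$, we have
$\E\Psi_\mu\le2^{-\theta}\Psi$. By induction, $\Psi_\mu\ge2^{\theta(n-1)}$ for
every $\mu$. This proves \eqref{eq:claim}.\qed

\section{Arithmetic progressions}

\subsection{Reduction to four inputs}\label{sec:contract}

We use the contraction argument of \cite{KL}. Suppose that $k>4$, and that a
decomposition of $T$ has $r_k$ terms with a factor depending on $x_k$ alone.
Some $h:G\to K$ is orthogonal to these factors and has at most $r_k$ zeros:
take the sum of a reduced echelon basis of their annihilator. Summing $T$
against $h(x_k)$ kills these terms. The other slices remain slices, and the
other partition terms remain partition terms. The new tensor vanishes off the
$(k-1)$-term progressions, and its diagonal entries are $T(x,\dots,x)h(x)$.

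Repeating this, a decomposition with $\rho$ terms gives, for some
$0\le r'\le\rho$, a four-tensor that vanishes off the progression relation, has
at least $N-r'$ nonzero diagonal entries, and has a decomposition of the same
kind with $\rho-r'$ terms.

From now on we regard a four-tensor as an element of
$B_1\otimes\dots\otimes B_4$, with the $B_i$ finite-dimensional. For a tuple
$\Lambda$ of subspaces $\Lambda_i\subseteq B_i$, put
$\dim\Lambda=\sum_i\dim\Lambda_i$, and let $T/\Lambda$ be the image of $T$ in
$\bigotimes_iB_i/\Lambda_i$. Operations on tuples are componentwise. We have
\[
 \sr(T)=\min\{\dim\Lambda:T/\Lambda=0\}.
\]
Let $\varrho(T)$ be the rank of $T$ as a map
$(B_3\otimes B_4)^*\to B_1\otimes B_2$. The image of this map is the
\emph{column space} of $T$.

\subsection{Sparse subspaces and slice rank}

A \emph{grading} of a space is a direct sum decomposition. A subspace is
\emph{graded} if it is the sum of its intersections with the summands. A
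subspace $\Lambda$ is \emph{$\kappa$-sparse} if
$\dim(\Lambda\cap H)\le\kappa\dim H$ for every graded subspace $H$. The next
lemma is a standard construction of Harder--Narasimhan type.

\begin{lemma}\label{lem:hull}
Let $\Lambda,L$ be subspaces of a graded space $B$, with $L$ graded, and let
$\kappa>0$. Among the graded subspaces $H\supseteq L$, the function
\[
 \psi(H)=\kappa\dim H+\dim\bigl((\Lambda+H)/H\bigr)
\]
has a unique largest minimizer $H$, which we call the \emph{$\kappa$-hull of
$\Lambda$ over $L$}. The image of $\Lambda$ in $B/H$ is $\kappa$-sparse. If
$L=0$, then $\dim H\le\kappa^{-1}\dim\Lambda$.
\end{lemma}

\begin{proof}
The function $H\mapsto\dim(\Lambda\cap H)$ is supermodular. So $\psi$ is
submodular, and a sum of minimizers is a minimizer. Sparsity is the inequality
$\psi(H')\ge\psi(H)$ for graded $H'\supseteq H$. The last assertion follows
from $\psi(H)\le\psi(0)$.
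\end{proof}

Gradings of $B_1,\dots,B_4$ split $T$ into blocks indexed by quadruples
$(a_1,\dots,a_4)$. Call $T$ \emph{matched} if, among its nonzero blocks, each of
$(a_1,a_2)$ and $(a_3,a_4)$ determines the other. Quotients by graded subspaces
preserve this property.

\begin{lemma}\label{lem:sparse}
If $T$ is matched and each $\Lambda_i$ is $\kappa$-sparse, then
$\varrho(T/\Lambda)\ge(1-4\kappa)\varrho(T)$.
\end{lemma}

\begin{proof}
A direct sum of $\kappa$-sparse subspaces is $\kappa$-sparse, when summands with
the same index are combined. To see this, apply sparsity to the kernel and the
image of a graded subspace under one of the projections. Consequently, for
every finite-dimensional $W$, the subspace $\Lambda_i\otimes W$ is
$\kappa$-sparse for the grading of $B_i\otimes W$ by its first factor.

Put $q=\varrho(T)$. Since $T$ is matched, its column space $\cA$ is graded by
the first factor and also by the second. Thus $\cA$ loses at most $\kappa q$
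dimensions in $(B_1/\Lambda_1)\otimes B_2$. Its image is still graded by the
second factor, so it loses at most $\kappa q$ more modulo $\Lambda_2$. Likewise,
the row space loses at most $2\kappa q$ dimensions. Sylvester's rank inequality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}(a)]
By Section~\ref{sec:contract}, it suffices to prove $\sr(T)\ge N'$ for a
four-tensor $T$ that vanishes off the progression relation and has $N'\ge1$
nonzero diagonal entries. Restrict every input to these $N'$ points.

In any abelian group, two consecutive terms determine a progression. So $T$ is
matched for the grading by points. Suppose $T/\Lambda=0$, and let $H$ be the
$\frac15$-hull of $\Lambda$ over $0$. Lemma~\ref{lem:sparse}, applied to $T/H$,
gives $T/H=0$. Since $H$ consists of coordinate subspaces, each nonzero
diagonal entry needs its own coordinate in $H$. Thus
$N'\le\dim H\le5\dim\Lambda$. The same argument applies to Kronecker powers, so
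\begin{equation}\label{eq:power}
 \sr(T^{\otimes m})\ge (N')^m/5\qquad(m\ge1).
\end{equation}

We remove the factor $5$ by the tensor power argument of \cite{B+,TS}. Suppose
that $T/\Lambda=0$ and $\tau=(1-\dim\Lambda/N')/4$ is positive. Extend a basis
of each $\Lambda_i$ to a basis of $B_i$. Every basis tensor occurring in $T$ has
a factor in some $\Lambda_i$. So every basis tensor occurring in
$T^{\otimes m}$ has, in some direction $i$, at least
$(\dim\Lambda_i/N'+\tau)m$ factors in $\Lambda_i$. Counting such words by
Hoeffding's inequality gives $\sr(T^{\otimes m})\le4(N')^me^{-2\tau^2m}$. This
contradicts \eqref{eq:power} for large $m$.
\end{proof}

\subsection{From partition rank to slice rank}

We use the following observation of Flanders \cite{Fl}.
\begin{quote}
(F) If $A_0$ has maximal rank in a linear space of linear maps, then every
member $A$ maps $\ker A_0$ into $\operatorname{im}A_0$.
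\end{quote}
To verify it, write $A_0$ as an identity block padded with zeros, and take the
coefficient of $t$ in the minors of $A_0+tA$ that border this block.

\begin{lemma}\label{lem:separate}
Suppose $T_0+T_1+T_2+T_3=0$, where $T_0$ is a sum of slices, and $T_1,T_2,T_3$
are sums of partition terms for $12|34$, $13|24$ and $14|23$, respectively. If
there are at most $\rho$ terms in all, then $\sr(T_a)\le4\rho$ for $a=1,2,3$.
\end{lemma}

\begin{proof}
By symmetry take $a=1$. View the tensors as multilinear forms, and restrict to
subspaces of total codimension at most $\rho$ on which $T_0$ vanishes. Every
bilinear form $T_1(\cdot,\cdot,v_3,v_4)=-(T_2+T_3)(\cdot,\cdot,v_3,v_4)$ now has
rank at most $\rho$.

The maps $v_4\mapsto T_1(\cdot,\cdot,v_3,v_4)$ also have rank at most $\rho$,
since $\varrho(T_1)\le\rho$. Apply (F) to them. We obtain a vector $v_3^0$ and a
subspace of codimension at most $\rho$ in direction $4$ on which all the forms
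$T_1(\cdot,\cdot,v_3,v_4)$ belong to the linear space
$\{T_1(\cdot,\cdot,v_3^0,v)\}_v$. By (F) again, this whole space vanishes after
restricting each of directions $1$ and $2$ by codimension at most $\rho$.
\end{proof}

A map $\phi_j:X\to\Sigma_j$ grades $K^{X'}$, for every $X'\subseteq X$, by its
fibers. We use the terms $j$-graded and $j$-matched for these gradings.

\begin{proposition}\label{prop:localglobal}
Let $\phi_j:X\to\Sigma_j$, $j\in[b]$, be jointly injective, with
$|\Sigma_j|\le P$. Let $T\in K^{X_1}\otimes\dots\otimes K^{X_4}$, where
$X_i\subseteq X$, and let $r\ge1$. Suppose that $\varrho(T)\le r$, and that for
each $j$ there is a $j$-graded tuple $L_j$ with $\dim L_j\le r$ such that
$T/L_j$ is $j$-matched. Then
\[
 \sr(T)\le(2b)^{O(b)}\,P\,r\log(2r),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $\kappa=1/(64b^2)$ and $r_0=\kappa^{-b}r$. We alternate two operations. The
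first replaces arbitrary slices by coordinate slices, up to an error of size
$r_0$. The second lowers $\varrho$.

\medskip\noindent\textbf{Claim 1.}
\emph{For every $\Lambda$ there are a tuple $Z$ of coordinate subspaces and a
tuple $\Delta$ such that $\dim Z\le\kappa^{-b}\dim\Lambda$, $\dim\Delta\le r_0$,
and $(1-\frac1{8b})\varrho(T/(Z+\Delta))\le\varrho(T/\Lambda)$.}

\smallskip
Start with $Z_0=H_0=\Lambda$ and $\Delta_0=0$. For $j=1,\dots,b$, use the $j$th
grading to make the following choices. Let $Z_j$ be the $\kappa$-hull of
$Z_{j-1}$ over $0$. Let $H_j$ be the $2\kappa$-hull of $H_{j-1}$ over
$Z_j+L_j$. Write $H_j=Z_j\oplus\Delta_j$.

By induction, $Z_j$ is $l$-graded for all $l\le j$. Indeed, for $l<j$, take a
diagonal map acting by distinct nonzero scalars on the fibers of $\phi_l$. It
preserves $Z_{j-1}$ and the $j$th grading. By uniqueness of the hull it
preserves $Z_j$, which is therefore $l$-graded. Joint injectivity now shows
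that $Z_b$ consists of coordinate subspaces. Also
$\dim Z_b\le\kappa^{-b}\dim\Lambda$.

Compare $H_j$ with $Z_j+L_j$ in the minimization defining $H_j$. This gives
\begin{align*}
 2\kappa(\dim\Delta_j-r)
 &\le\dim\frac{H_{j-1}+Z_j}{Z_j}-\dim\frac{H_{j-1}+H_j}{H_j}\\
 &=\dim\frac{(H_{j-1}+Z_j)\cap H_j}{Z_j}
 \ \le\ \kappa\dim\Delta_j+\dim\Delta_{j-1}.
\end{align*}
The last step uses $H_{j-1}=Z_{j-1}+\Delta_{j-1}$ and the $\kappa$-sparsity of
$Z_{j-1}$ modulo $Z_j$. Hence $\dim\Delta_j\le2r+\kappa^{-1}\dim\Delta_{j-1}$,
and so $\dim\Delta_b\le r_0$. Finally, $T/H_j$ is $j$-matched, so
Lemma~\ref{lem:sparse} gives
\[
 (1-8\kappa)\varrho(T/H_j)\le\varrho(T/(H_j+H_{j-1}))\le\varrho(T/H_{j-1}).
\]
Since $(1-8\kappa)^b\ge1-\frac1{8b}$, the claim holds with $Z=Z_b$ and
$\Delta=\Delta_b$.

\medskip\noindent\textbf{Claim 2.}
\emph{If $\dim\Delta\le r_0$ and $q=\varrho(T/\Delta)\ge1$, then there is a
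tuple $\Lambda$ with $\dim\Lambda\le20bPr_0$ and
$\varrho(T/\Lambda)\le(1-\frac1{4b})q$.}

\smallskip
Let $L_j'$ be the smallest $j$-graded tuple containing $L_j+\Delta$. Its
dimension is at most $r_1:=2Pr_0$. We may assume
$\varrho(T/L_j')>(1-\frac1{4b})q$ for every $j$, since otherwise we can take
$\Lambda=L_j'$.

Apply projections with kernels $\Delta_i$ to $T$, obtaining $T'$. Then
$\varrho(T')=q$, and $T'/\Lambda=T/\Lambda$ whenever $\Lambda\supseteq\Delta$.
Let $\cA$ be the column space of $T'$. Let $V\subseteq(K^{X_2})^*$ be the
annihilator of $\sum_j(L_j')_2$, and let the members of $\cA$ act as maps
$V\to K^{X_1}$. Put $u=\lceil4br_1/q\rceil$. For
$\mathbf v=(v_1,\dots,v_u)\in V^u$, write
\[
 Y=\cA\mathbf v=\cA v_1+\dots+\cA v_u,\qquad\text{so that }\dim Y\le qu.
\]

We first show that $Y$ is close to a coordinate subspace. Let
$\cA_j\subseteq\cA$ be obtained by contracting $T'$ with
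$(L_j')_3^\perp\otimes(L_j')_4^\perp$. It maps onto the column space of
$T/L_j'$, so it has codimension at most $q/(4b)$ in $\cA$. Because $T/L_j'$ is
$j$-matched, the space $\cA_j\mathbf v+(L_j')_1$ is $j$-graded. Hence every
invertible diagonal map $g_j$ whose entries depend only on $\phi_j$ satisfies
\[
 \dim\bigl((Y+g_jY)/Y\bigr)\le\frac{qu}{4b}+r_1\le\frac{qu}{2b}.
\]
The quantity $\dim((Y+gY)/Y)$ is subadditive under composition of invertible
maps $g$. So it is at most $qu/2$ for $g=g_1\cdots g_b$. Choose functions
$n_j:\Sigma_j\to\mathbb Z$ such that $n(x)=\sum_jn_j(\phi_j(x))$ is injective,
and take $g=\operatorname{diag}(t^{n(x)})$ for $t\in K^\times$. The limit of
$gY$ in the Grassmannian at $t=0$ is a coordinate subspace $Z$ with
$\dim Z=\dim Y$. An upper bound on $\dim(Y+gY)$ persists in the limit.
Therefore
\begin{equation}\label{eq:Z}
 \dim Z\le qu,\qquad\dim\bigl((\cA\mathbf v+Z)/Z\bigr)\le qu/2.
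\end{equation}

For each of the finitely many coordinate subspaces $Z$, the set of $\mathbf v$
satisfying \eqref{eq:Z} is Zariski closed. These sets cover the irreducible
variety $V^u$. So a single $Z$ satisfies \eqref{eq:Z} for all $\mathbf v$.

Starting from $Z$, repeatedly add a space $\cA v$, with $v\in V$, that raises
the dimension by more than $q/2$. By \eqref{eq:Z}, this stops after at most
$u-1$ steps, at a space $Y_0$. All the maps
\[
 \cA\to K^{X_1}/Y_0,\qquad A\mapsto Av+Y_0\qquad(v\in V)
\]
then have rank at most $q/2$. By (F), there are $\cA'\subseteq\cA$ of
codimension at most $q/2$, and $Y_1\supseteq Y_0$ with $\dim Y_1\le2qu$, such
that $\cA'V\subseteq Y_1$. Let $\Lambda$ be $\sum_jL_j'$ with $Y_1$ added in
direction $1$. Then $\cA'$ vanishes modulo $\Lambda$, so
$\varrho(T/\Lambda)\le q/2$. Moreover,
$\dim\Lambda\le br_1+2qu\le9br_1+2q\le10br_1$. This proves Claim~2.

\medskip
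Start with $\Delta=0$. While $\varrho(T/\Delta)>0$, apply Claim~2 and then
Claim~1. Replace $T$ by $T/Z$, and $\Delta$ by the image of the new $\Delta$.
Passing to $T/Z$ only deletes points from the sets $X_i$, so the hypotheses
persist with the same $r$. Each round deletes at most $20bP\kappa^{-b}r_0$
points, and multiplies $\varrho(T/\Delta)$ by at most
\[
 \frac{1-1/(4b)}{1-1/(8b)}\le1-\frac1{8b}.
\]
After at most $1+8b\log r$ rounds we have $T/\Delta=0$. The original tensor
therefore has slice rank at most $(1+8b\log r)\,20bP\kappa^{-2b}r+r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}(b)]
Put $\rho=\pr(T)\ge1$. We may assume that $N$ is large and that $\rho\le N/2$.
By Section~\ref{sec:contract}, we may replace $T$ by a four-tensor that vanishes
off the progression relation, has partition rank at most $\rho$, and has at
least $N/2$ nonzero diagonal entries. Put $R=\exp\sqrt{\log N\log\log N}$.

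\emph{The gradings.} Write $G=\prod_i\mathbb Z/m_i$. Let $X\subseteq G$ be
obtained by restricting each coordinate with $m_i>R$ to
$\{0,\dots,(m_i-1)/2\}$. Then $|X|\ge N2^{-\log N/\log R}$. By averaging, after
translating all inputs by a common element we may assume that at least $|X|/2$
diagonal entries on $X$ are nonzero. Restrict $T$ to $X^4$. The proof of part
(a) gives
\begin{equation}\label{eq:lower}
 \sr(T)\ge|X|/2.
\end{equation}

In each restricted coordinate, a progression in $X$ is a progression of
integers, since $x+z\equiv2y\pmod{m_i}$ forces $x+z=2y$ there. For each such
coordinate, take its reductions modulo the primes $5,7,11,\dots$, stopping when
their product first exceeds $m_i$. By Chebyshev's estimate these primes are
$O(\log N)$, and hence at most $R$. Their product is therefore at most $m_i^2$.
For each unrestricted coordinate, take the projection to $\mathbb Z/m_i$.

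These maps are jointly injective on $X$ and send progressions to progressions.
Their target groups have orders at most $R$, and the product of these orders is
at most $N^2$. Group them greedily into maps $\phi_j:X\to\Sigma_j$, $j\in[b]$,
with
\[
 |\Sigma_j|\le P:=R^2,\qquad b\le1+2\log N/\log R.
\]
Each $\Sigma_j$ is an abelian group of order coprime to $6$. So any two terms of
a four-term progression in $\Sigma_j$ determine the whole progression.

\emph{Conclusion.} Sort the terms of a partition decomposition to write
$T=T_0+T_1+T_2+T_3$, with the four kinds of terms as in
Lemma~\ref{lem:separate}. Fix $a\in\{1,2,3\}$ and $j\in[b]$. The tensor $T$
vanishes on every block indexed by a non-progression in $\Sigma_j^4$. By
Lemma~\ref{lem:separate}, the corresponding block of $T_a$ has slice rank at
most $4\rho$. Sum the subspaces witnessing this over all such blocks. This gives
a $j$-graded tuple $L_j$, of dimension at most $r=4P^4\rho$, such that every
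nonzero block of $T_a/L_j$ is indexed by a progression.

Permute the directions so that the partition of $T_a$ becomes $12|34$. Then
$\varrho(T_a)\le\rho\le r$, and every $T_a/L_j$ is $j$-matched. Apply
Proposition~\ref{prop:localglobal} to $T_1,T_2,T_3$ to get
\[
 \sr(T)\le\rho+3(2b)^{O(b)}Pr\log(2r)
 \le\rho\exp\bigl(O(\sqrt{\log N\log\log N})\bigr).
\]
Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B+} J.~Blasiak, T.~Church, H.~Cohn, J.~A.~Grochow, E.~Naslund,
W.~F.~Sawin and C.~Umans, On cap sets and the group-theoretic approach to matrix
multiplication, \emph{Discrete Analysis} 2017:3.
\bibitem{BHL} M.~Buci\'c, F.~He and H.~Lee, Proof of the Erd\H os--Szemer\'edi
sunflower conjecture, arXiv:2610.26686 (2026).
\bibitem{CY} Q.~Chen and K.~Ye, Partition rank and analytic rank over finite
field, arXiv:2611.30721 (2026).
\bibitem{CM} A.~Cohen and G.~Moshkovitz, Partition and analytic rank are
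equivalent over large fields, \emph{Duke Math. J.} 172 (2023).
\bibitem{EG} J.~S.~Ellenberg and D.~Gijswijt, On large subsets of
$\mathbb F_q^n$ with no three-term arithmetic progression, \emph{Ann. of Math.}
185 (2017), 339--343.
\bibitem{Fl} H.~Flanders, On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} 37 (1962), 10--16.
\bibitem{GT} B.~Green and T.~Tao, The distribution of polynomials over finite
fields, with applications to the Gowers norms, \emph{Contrib. Discrete Math.} 4
(2009).
\bibitem{KL} S.~R.~Karingula and S.~Lovett, Limitations of the slice rank method
in additive combinatorics, arXiv:2609.27044 (2026).
\bibitem{MZ} G.~Moshkovitz and D.~G.~Zhu, Schur complements for tensors and
multilinear commutative rank, arXiv:2603.11038 (2026).
\bibitem{Nas} E.~Naslund, The partition rank of a tensor and $k$-right corners
in $\mathbb F_q^n$, \emph{J. Combin. Theory Ser. A} 174 (2020).
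\bibitem{NS} E.~Naslund and W.~Sawin, Upper bounds for sunflower-free sets,
\emph{Forum Math. Sigma} 5 (2017).
\bibitem{TS} T.~Tao and W.~Sawin, Notes on the ``slice rank'' of tensors,
\emph{What's New}, 24 August 2016.
\end{thebibliography}

\end{document}
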